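\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newcommand{\Br}{\mathfrak{Br}}
\newcommand{\Bc}{\mathfrak{C}}
\newcommand{\As}{A_\circ}
\newcommand{\Abrace}{(A,\cdot,\circ)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\rightharpoonup}
\newcommand{\ract}{\leftharpoonup}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Hopf braces and partial products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Angiono, Galindo and Vendramin that
identify Hopf braces with bijective $1$-cocycles and attach a Yang--Baxter
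operator to each cocommutative Hopf brace. Written in terms of partial
products, the braid group action no longer involves the second multiplication,
so it is isomorphic to the action given by the trivial brace. The argument does
not use cocommutativity, and gives a solution of the braid equation for every
Hopf brace.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a vector space. A linear map $c\colon V\otimes V\to V\otimes V$
solves the \emph{braid equation} if
\[
(c\otimes\id)(\id\otimes c)(c\otimes\id)=(\id\otimes c)(c\otimes\id)(\id\otimes c).
\]
Invertible solutions are called \emph{Yang--Baxter operators}. Each of them
defines a representation of the braid group $\mathbb{B}_n$ on $V^{\otimes n}$.

Etingof, Schedler and Soloviev~\cite{ESS}, Lu, Yan and Zhu~\cite{LYZ} and
Soloviev~\cite{Sol} constructed set-theoretical solutions from bijective
$1$-cocycles of groups. These cocycles were later recast as braces~\cite{Rump}
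and skew braces~\cite{GV}. Angiono, Galindo and Vendramin~\cite{AGV} carried
the theory over to Hopf algebras, with two central results. First, Hopf braces
and bijective $1$-cocycles form equivalent
categories~\cite[Theorem~1.12]{AGV}. Second, a cocommutative Hopf brace has a
Yang--Baxter operator $c$ whose braid group representations are isomorphic to
those of Woronowicz's operator~\cite{Wor}
\[
\sigma(x\otimes y)=y_1\otimes S(y_2)xy_3,
\]
see~\cite[Theorem~2.3 and Corollary~2.4]{AGV}. In this note we prove both
results from the Hopf algebra axioms.

The proofs in~\cite{AGV} start from an identity relating the antipode $S$ of
the first multiplication to the second multiplication $\circ$. For the second
result one then shows that the left action of the brace commutes with $S$,
defines an intertwiner recursively, checks it on two factors by a calculation
with both antipodes, and argues by induction. Another route to the braid
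equation goes through matched pairs and braiding
operators~\cite{LYZ,GGVe,GGVa,Li}; Childs~\cite{Childs} gives a short
self-contained version for skew braces. On that route one must first prove that
the second component of $c$ is a right action, and the comparison with $\sigma$
is a separate task.

We need none of these steps. We write $c=W^{-1}\rho W$, where $W$ involves only
the second multiplication and $\rho$ only the first. A product of copies of $W$
then conjugates all the generators $c_i$ to operators in which $\circ$ does not
occur. Since $\sigma$ is the operator of the trivial brace, the comparison with
$\sigma$ requires no further calculation. For the first result, whose original
proof is already elementary, the saving is smaller: cancellation replaces the
antipode identity, and no inverse functor has to be constructed.

The idea of using partial products is due to Shibukawa~\cite[\S3]{Shi}, whose
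work is the closest to ours. He used them to reduce set-theoretical solutions,
including those of~\cite{LYZ}, to ternary operations; see also~\cite{Ferri}.
The role of the ternary operation $xS(y)z$ in Hopf braces was pointed out by
Brzezi\'nski~\cite[\S6]{Brz}. What we add is a linear form of Shibukawa's change
of variables, and its use to obtain the comparison with $\sigma$. This linear
form needs no principle for transferring identities from sets to cocommutative
coalgebras, such as the one in~\cite{BGS}. In fact it works for all Hopf braces,
a statement that we have not found in the literature. The non-cocommutative
theories of~\cite{FS,GGVa,Li} concern different objects, whose first Hopf
algebra lives in a category of Yetter--Drinfeld modules.

\medskip
Section~\ref{braces} contains the definitions and the equivalence with
bijective $1$-cocycles, Theorem~\ref{thm:cocycles}. In Section~\ref{partial} we
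introduce partial products and prove Theorem~\ref{thm:braid} on braid group
representations. In Section~\ref{cocommutative} we check that in the
cocommutative case our operator is that of~\cite{AGV}, see
Corollary~\ref{cor:YB}.

\section{Hopf braces and bijective $1$-cocycles}
\label{braces}

We work over an arbitrary field and write $\Delta(a)=a_1\otimes a_2$. Besides
the axioms, we use that an antipode reverses products and coproducts, and that
it is an involution if the Hopf algebra is commutative or
cocommutative~\cite[\S III.3]{Kassel}. The definitions in this section are those
of~\cite{AGV}.

\begin{defn}
Let $A=(A,\cdot,1,\Delta,\epsilon,S)$ and
$\As=(A,\circ,1_\circ,\Delta,\epsilon,T)$ be Hopf algebras with the same
underlying coalgebra. The triple $\Abrace$ is a \emph{Hopf brace} if
\begin{align}
\label{eq:brace}
&a\circ(xy)=(a_1\circ x)S(a_2)(a_3\circ y),&&a,x,y\in A.
\end{align}
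A morphism of Hopf braces is a map that is a Hopf algebra morphism for both
structures. We write $\Br(A)$ for the full subcategory of Hopf braces whose
first Hopf algebra is $A$.
\end{defn}

\begin{exa}
Every Hopf algebra is a Hopf brace with $a\circ x=ax$. We call it the
\emph{trivial} brace.
\end{exa}

Let $A$ and $\As$ be any two Hopf algebras on the same coalgebra. By the
antipode axiom, linear maps $f,g\colon A\to A$ satisfy
\begin{equation}
\label{eq:cancel}
g(a)=a_1f(a_2)\ \text{ for all }a
\quad\Longleftrightarrow\quad
f(a)=S(a_1)g(a_2)\ \text{ for all }a.
\end{equation}
Thus $a\act x:=S(a_1)(a_2\circ x)$ is the unique bilinear operation such that
\begin{equation}
\label{eq:circ}
a\circ x=a_1(a_2\act x).
\end{equation}

For groups, the next lemma goes back to~\cite[Proposition~1.9]{GV}. Its ``only
if'' part is~\cite[Lemma~1.8]{AGV}.

\begin{lem}
\label{lem:action}
The triple $\Abrace$ is a Hopf brace if and only if $\act$ makes $A$ a left
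$\As$-module-algebra.
\end{lem}

\begin{proof}
Equation~\eqref{eq:brace} says that $a\circ(xy)=(a_1\circ x)(a_2\act y)$.
By~\eqref{eq:circ}, its two sides are $a_1(a_2\act(xy))$ and
$a_1(a_2\act x)(a_3\act y)$. By~\eqref{eq:cancel}, it is therefore equivalent to
\[
a\act(xy)=(a_1\act x)(a_2\act y).
\]
It remains to derive the other module-algebra axioms from~\eqref{eq:brace}.
Taking $a=1_\circ$, which is group-like, and $x=y=1$ gives $S(1_\circ)=1$. Hence
$1_\circ=1_\circ S(1_\circ)=1$, so that $1_\circ\act x=x$ and
$a\act1=\epsilon(a)1$. Finally, \eqref{eq:circ} and then~\eqref{eq:brace} give
\begin{align*}
(a\circ x)\act y
&=S(a_1\circ x_1)\bigl(a_2\circ(x_2(x_3\act y))\bigr)\\
&=S(a_1\circ x_1)(a_2\circ x_2)\bigl(a_3\act(x_3\act y)\bigr)
=a\act(x\act y).\qedhere
\end{align*}
\end{proof}

\begin{defn}
A \emph{bijective $1$-cocycle} consists of Hopf algebras $H$ and $A$, a left
$H$-module-algebra structure $\triangleright$ on $A$, and a coalgebra
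isomorphism $\pi\colon H\to A$ with
\begin{align}
\label{eq:cocycle}
&\pi(hk)=\pi(h_1)(h_2\triangleright\pi(k)),&&h,k\in H.
\end{align}
A morphism from $\pi$ to $\eta\colon K\to B$ is a pair of Hopf algebra morphisms
$f\colon H\to K$ and $g\colon A\to B$ with $\eta f=g\pi$ and
$g(h\triangleright x)=f(h)\triangleright g(x)$. We write $\Bc(A)$ for the full
subcategory of cocycles with target $A$.
\end{defn}

We can now prove~\cite[Theorem~1.12]{AGV}.

\begin{thm}
\label{thm:cocycles}
For every Hopf algebra $A$, the assignments $F\Abrace=(\id\colon\As\to A)$, with
the action $\act$, and $F(f)=(f,f)$ define an equivalence of categories
$F\colon\Br(A)\to\Bc(A)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:action} and~\eqref{eq:circ}, $F\Abrace$ is a bijective
$1$-cocycle. A morphism $(f,g)$ between two such cocycles has $f=g$, so $f$ is a
morphism of Hopf braces. Conversely, a morphism of Hopf braces preserves $\act$,
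which is built from the structure maps. Hence $F$ is a fully faithful functor.

Given $\pi\colon H\to A$ in $\Bc(A)$, let $\As$ be the Hopf algebra on the
coalgebra $A$ for which $\pi\colon H\to\As$ is an isomorphism.
Then~\eqref{eq:cocycle} reads $a\circ x=a_1(\pi^{-1}(a_2)\triangleright x)$, and
the uniqueness in~\eqref{eq:circ} gives $\pi(h)\act x=h\triangleright x$. So
$\act$ is a module-algebra structure, $\Abrace$ is a Hopf brace by
Lemma~\ref{lem:action}, and $(\pi,\id)$ is an isomorphism from $\pi$ to
$F\Abrace$.
\end{proof}

\section{Partial products and the braid equation}
\label{partial}

Let $\Abrace$ be a Hopf brace, not necessarily cocommutative. Consider the
linear maps
\begin{align*}
W(x\otimes y)&=x_1\otimes(x_2\circ y),\\
\rho(y\otimes z)&=S(y)z_1\otimes z_2,\\
\tau(x\otimes y\otimes z)&=x_1\otimes x_2S(y)z_1\otimes z_2.
\end{align*}
The first is the usual Galois map of $\As$, with inverse
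$x\otimes y\mapsto x_1\otimes(T(x_2)\circ y)$. The other two depend only on the
Hopf algebra $A$.

\begin{defn}
\label{def:c}
The \emph{operator of the Hopf brace} $\Abrace$ is $c=W^{-1}\rho W$.
Equivalently,
\begin{equation}
\label{eq:c}
Wc(x\otimes y)=(x_1\act y_1)\otimes(x_2\circ y_2).
\end{equation}
\end{defn}

\begin{exa}
\label{exa:sigma}
In the trivial brace $x\act y=\epsilon(x)y$. Its operator sends $x\otimes y$ to
$W^{-1}(y_1\otimes xy_2)=y_1\otimes S(y_2)xy_3$, so it is $\sigma$.
\end{exa}

\begin{notation}
Fix $n\geq2$. For $1\leq i<n$, we let $W_i$, $c_i$ and $\sigma_i$ denote $W$,
$c$ and $\sigma$ acting on the factors $i,i+1$ of $A^{\otimes n}$. We let $t_1$
be $\rho$ acting on the factors $1,2$, and for $1<i<n$ we let $t_i$ be $\tau$
acting on the factors $i-1,i,i+1$. The \emph{partial product map} is the linear
automorphism
\[
P=W_{n-1}\cdots W_2W_1.
\]
\end{notation}

On group-like elements, $P$ sends $g_1\otimes\dots\otimes g_n$ to
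$p_1\otimes\dots\otimes p_n$, where $p_i=g_1\circ\dots\circ g_i$, and $t_i$
replaces $p_i$ by $p_{i-1}p_i^{-1}p_{i+1}$, where $p_0=1$. The next result is
thus a linear counterpart of~\cite[Lemma~3.5]{Shi}.

\begin{pro}
\label{pro:partial}
One has $Pc_i=t_iP$ for $1\leq i<n$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:action} and~\eqref{eq:circ},
\begin{equation}
\label{eq:key}
a\circ(x\act y)=a_1\bigl((a_2\circ x)\act y\bigr)
=a_1S(a_2\circ x_1)(a_3\circ x_2\circ y).
\end{equation}
On three factors,
\[
W_2W_1(a\otimes x\otimes y)=a_1\otimes(a_2\circ x_1)\otimes(a_3\circ x_2\circ y).
\]
In other words, $W_2W_1$ is $W_2$ followed by
$a\otimes u\otimes v\mapsto a_1\otimes(a_2\circ u)\otimes(a_3\circ v)$; this is
the familiar pentagon equation for $W$. Hence~\eqref{eq:c} and~\eqref{eq:key}
give
\begin{align*}
W_2W_1c_2(a\otimes x\otimes y)
&=a_1\otimes\bigl(a_2\circ(x_1\act y_1)\bigr)\otimes(a_3\circ x_2\circ y_2)\\
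&=a_1\otimes a_2S(a_3\circ x_1)(a_4\circ x_2\circ y_1)\otimes(a_5\circ x_3\circ y_2)\\
&=\tau W_2W_1(a\otimes x\otimes y).
\end{align*}
Thus $W_iW_{i-1}c_i=t_iW_iW_{i-1}$ for $i>1$, while $W_1c_1=t_1W_1$ by the
definition of $c$.

It remains to pass the other factors of $P$. The map $c_i$ commutes with $W_j$
for $j<i-1$, and $t_i$ commutes with $W_j$ for $j>i+1$, since they act on
disjoint factors. The map $t_i$ also commutes with $W_{i+1}$: by
coassociativity, both composites act on the factors $i-1,\dots,i+2$ as
\[
x\otimes y\otimes z\otimes w\mapsto
x_1\otimes x_2S(y)z_1\otimes z_2\otimes(z_3\circ w),
\]
with $x$ omitted if $i=1$.
\end{proof}

\begin{thm}
\label{thm:braid}
Let $c$ be the operator of a Hopf brace $\Abrace$.
\begin{enumerate}
\item For each $n\geq2$ there is a linear automorphism $\gamma$ of
$A^{\otimes n}$ such that $\gamma c_i=\sigma_i\gamma$ for $1\leq i<n$.
\item The operator $c$ solves the braid equation.
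\item The operator $c$ is invertible if and only if $S$ is bijective.
\end{enumerate}
In particular, if $S$ is bijective, then $c$ and $\sigma$ are Yang--Baxter
operators, and their representations of $\mathbb{B}_n$ on $A^{\otimes n}$ are
isomorphic for every $n\geq2$.
\end{thm}

\begin{proof}
(1) Let $Q$ be the partial product map of the trivial brace on $A$. The $t_i$ do
not depend on $\circ$, so Proposition~\ref{pro:partial} and
Example~\ref{exa:sigma} give
\[
Pc_iP^{-1}=t_i=Q\sigma_iQ^{-1}.
\]
Take $\gamma=Q^{-1}P$.

(2) This follows from (1) and the braid equation for $\sigma$~\cite{Wor}. To be
self-contained, we check instead that $t_1t_2t_1=t_2t_1t_2$ on $A^{\otimes3}$.
We have
\begin{align*}
t_2t_1(x\otimes y\otimes z)&=S(x_2)y_1\otimes S(x_1)y_2S(y_3)z_1\otimes z_2\\
&=S(x_2)y\otimes S(x_1)z_1\otimes z_2,
\end{align*}
and therefore
\begin{align*}
t_1(t_2t_1)(x\otimes y\otimes z)&=S\bigl(x_2S(x_3)y\bigr)z_1\otimes S(x_1)z_2\otimes z_3,\\
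(t_2t_1)t_2(x\otimes y\otimes z)&=S(x_2)x_3S(y)z_1\otimes S(x_1)z_2\otimes z_3.
\end{align*}
Both are equal to $S(y)z_1\otimes S(x)z_2\otimes z_3$.

(3) The map $c$ is conjugate to $\rho$, and $\rho$ is $S\otimes\id$ followed by
the bijection $y\otimes z\mapsto yz_1\otimes z_2$, whose inverse is
$y\otimes z\mapsto yS(z_1)\otimes z_2$.
\end{proof}

\begin{rem}
On group-like elements, the $i$-th component of $Q^{-1}P$ is
$p_{i-1}^{-1}p_i=p_{i-1}\act g_i$. This is the intertwiner used in~\cite{AGV},
which is modelled on those of~\cite{ESS,LYZ,Sol}. It is the factorization
$\gamma=Q^{-1}P$ that shortens the proof.
\end{rem}

For cocommutative Hopf braces, the next statement
is~\cite[Corollary~2.5]{AGV}.

\begin{cor}
The operator $c$ is an involution exactly when the algebra $(A,\cdot)$ is
commutative.
\end{cor}

\begin{proof}
We may replace $c$ by $\rho$, and
$\rho^2(y\otimes z)=S(z_1)S^2(y)z_2\otimes z_3$. This is $y\otimes z$ if $A$ is
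commutative. Conversely, let $\rho^2=\id$. Taking $z=1$ gives $S^2=\id$, and
applying $\id\otimes\epsilon$ gives $S(z_1)yz_2=\epsilon(z)y$. Hence $yz=zy$
by~\eqref{eq:cancel}.
\end{proof}

\begin{exa}
Any Hopf algebra with bijective antipode is a Hopf brace with $a\circ x=xa$;
see~\cite{Agore} for more constructions. Here
$c(x\otimes y)=S(x_2)yx_3\otimes x_1$. Indeed, $W$ sends this element to
\[
S(x_3)y_1x_4\otimes x_1S(x_2)y_2x_5=S(x_1)y_1x_2\otimes y_2x_3,
\]
which is the right-hand side of~\eqref{eq:c}.
\end{exa}

\section{Cocommutative Hopf braces}
\label{cocommutative}

To recover~\cite[Theorem~2.3 and Corollary~2.4]{AGV}, we only have to write out
$c$. As in that paper, put $x\ract y=T(x_1\act y_1)\circ x_2\circ y_2$.

\begin{cor}
\label{cor:YB}
If the coalgebra underlying a Hopf brace $\Abrace$ is cocommutative, then
\[
c(x\otimes y)=(x_1\act y_1)\otimes(x_2\ract y_2).
\]
This map is a Yang--Baxter operator and a coalgebra automorphism of
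$A\otimes A$. For every $n\geq2$, the representations of $\mathbb{B}_n$ on
$A^{\otimes n}$ defined by $c$ and by $\sigma$ are isomorphic.
\end{cor}

\begin{proof}
Both multiplications are coalgebra maps, and by cocommutativity so are $\Delta$
and $S$. Hence $\act$, $W$, $\rho$ and $c=W^{-1}\rho W$ are coalgebra maps.
Applying $W^{-1}$ to~\eqref{eq:c} now gives
\[
c(x\otimes y)=(x_1\act y_1)\otimes\bigl(T(x_2\act y_2)\circ x_3\circ y_3\bigr),
\]
which is the stated formula. Since $S^2=\id$, the rest is
Theorem~\ref{thm:braid}.
\end{proof}

\end{document}
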